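# A short proof of Henstock's density integration theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In his 1948 thesis Henstock characterised the interval functions whose upper and lower density integrals are finite on every measurable set, and those for which they are finite and equal. We prove both characterisations from one short diagonal construction. The proof uses none of the theory built in the thesis, and no category argument, uniform boundedness principle or Vitali–Hahn–Saks theorem. It removes Henstock's structural axioms from the first characterisation. It also shows that in both it suffices to test open sets with null boundary.

## 1. The theorem

The thesis [1] does not label any one result as its main theorem. We take it to be the density integration theorem, Chapter 3, (6.03) and (6.07). This is the characterisation announced in the table of contents and proved in the last section of the main text. Its proof draws on the thesis's theory of norm-limits, singularities, $k'$-limits and variation.

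Fix $W=[a,b]$ and write $|E|$ for Lebesgue measure. An *interval* is a nondegenerate subinterval of $W$, with or without either endpoint. A *division* $D$ of an interval $J$ is a finite set of non-overlapping intervals whose closures have union $\overline J$. Its *norm* $\|D\|$ is the greatest length of a member.

Let $G$ be any family of divisions of $W$ containing divisions of arbitrarily small norm. Let $g$ be a real function on the intervals occurring in $G$. It need not be additive, and $g(I)$ may depend on which endpoints belong to $I$. Limits in $D$ are taken as $\|D\|\to0$ with $D\in G$.

* The *upper and lower density integrals* of $g$ over a measurable set $E\subset W$ are the upper and lower limits of
$$\sum_{I\in D}g(I)\frac{|E\cap I|}{|I|}.$$
The density integral *exists* if they are finite and equal.
* The function $g$ has *bounded variation* if $\limsup_D\sum_{I\in D}|g(I)|<\infty$.
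* When $g$ is defined on all intervals, its *norm-limit*, or Burkill integral [3], over $J$ is the finite limit $N(J)=\lim_{\|P\|\to0}\sum_{I\in P}g(I)$, if this exists. Here $P$ runs over all divisions of $J$.
* $N$ is *absolutely continuous* if $\sum_iN(J_i)\to0$ as $\sum_i|J_i|\to0$, over finite families of non-overlapping intervals.

**Theorem.**

**(A)** *For any $G$, the following are equivalent:*

1. *$g$ has bounded variation;*
2. *the upper and lower density integrals are finite on every measurable set;*
3. *they are finite on every open set with null boundary.*

**(B)** *Let $G$ consist of all divisions of $W$. The density integral exists on every measurable set if and only if $N$ exists on every interval and is absolutely continuous. In that case $N$ is the indefinite integral of some $h\in L^1(W)$, and the density integral over $E$ equals $\int_Eh$.*

Part (A) contains (6.03) and its corollary on open sets. Part (B) is (6.07), with the value of the integral given by (6.01) and (6.06).

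## 2. Known proofs, and what is new

**Henstock's proof.** For necessity in (A), Henstock assumes his axioms (vi)–(viii), besides the standing axioms (i)–(iii). He proves three lemmas, which rely on the countability and summability of singularities from Chapter 1, and finishes with a nested-interval argument.

For necessity in (B), he first obtains bounded variation. He then excludes jumps using the decomposition of $k'$-limits in Chapter 3, (1.17). Finally he takes the Lebesgue decomposition and excludes the singular part by a twelve-step construction. Sufficiency uses Lebesgue's density theorem. Henstock later published a paper on the subject [2], which I have not been able to consult.

**The route through general theorems.** The shortest other proof I know treats the sums as signed measures in $E$. Necessity in (A), for measurable sets, then follows from Nikodym's boundedness theorem [6]. Necessity in (B) follows from the Vitali–Hahn–Saks theorem [5, 7].

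These two theorems contain the whole difficulty, so their proofs must be counted. The standard proofs make the measurable sets into a complete metric space and apply Baire's theorem, once for boundedness and once for convergence [7, 9]. Category-free proofs go back to the gliding humps of Lebesgue and Hahn [4, 5]; see also [10, 11] and the quantitative version in [13]. The usual ones extract disjoint humps and then control both the earlier and the later humps, directly or through an auxiliary result such as Schur's theorem or a matrix lemma.

**What is new.** The main contribution is the proof. One lemma, proved by one recursion with a two-way choice, gives both necessity statements. Earlier stages of the recursion never need to be estimated, so the lemma assumes neither convergence nor boundedness. In particular, (B) does not depend on (A), and jumps and singular parts need no separate treatment.

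The proof also improves the statements in [1] in two ways:

* Part (A) needs no axioms on $G$ beyond the existence of arbitrarily fine divisions.
* Open sets with null boundary suffice as test sets in (A), and also in (B) (Section 5).

**Credit.** The lemma belongs to the gliding hump tradition, and its qualitative consequences are classical. Choosing the better of two perturbations is the device in Sokal's proof of the uniform boundedness theorem [12]. Altering a set on a small piece occurs in Saks's argument [7]. Here these ideas are combined with diagonalisation against all possible limits. The sufficiency argument uses standard ingredients, including Saks's lemma [8, p. 167], which we reprove.

Beyond elementary properties of the integral, the proof of the Theorem quotes two facts. Continuous functions are dense in $L^1(W)$, and an absolutely continuous function is the indefinite integral of an $L^1$ function. Both are used only for sufficiency in (B).

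## 3. The diagonal lemma

**Lemma.** *Let $f_n$ be real integrable functions on $W$, and let $A_n\subset W$ be measurable sets with $|A_n|\to0$. Put $c=\liminf_n\int_{A_n}|f_n|\in[0,\infty]$. Then there is a measurable set $E\subset W$ such that*
$$\limsup_{n\to\infty}\Big|\int_Ef_n-t\Big|\ge\frac c2\qquad\text{for every }t\in\mathbb R .$$
*In particular, the sequence $\int_Ef_n$ has no finite limit if $c>0$, and is unbounded if $c=\infty$.*

**Proof.** Since $|A_k|\to0$, we may pass to a subsequence and assume that $\int_{A_k}|f_n|\le2^{-k}$ whenever $n<k$. Enumerate the rationals as $q_1,q_2,\dots$, and put $E_0=\varnothing$.

Given $E_{n-1}$, consider the two sets
$$(E_{n-1}\setminus A_n)\cup\{x\in A_n:\pm f_n(x)>0\}.$$
The integrals of $f_n$ over them differ by $\int_{A_n}|f_n|$. So one of these integrals is at distance at least $\frac12\int_{A_n}|f_n|$ from $q_n$. Let $E_n$ be the corresponding set.

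Let $E$ be the set of points lying in all but finitely many $E_n$. Step $k$ changes nothing outside $A_k$, so $E$ agrees with $E_n$ outside $\bigcup_{k>n}A_k$. The integral of $|f_n|$ over this union is at most $2^{-n}$. Hence
$$\Big|\int_Ef_n-q_n\Big|\ge\frac12\int_{A_n}|f_n|-2^{-n}.$$
Now let $n\to\infty$ along a subsequence on which $q_n\to t$. ∎

The next observation is needed only for the statements about open sets.

**Addendum.** *Suppose also that the $f_n$ are step functions and the $A_n$ are finite unions of intervals. Suppose there is a compact null set $K$ every neighbourhood of which contains all but finitely many $A_n$. Then $E$ can be taken open with null boundary.*

**Proof.** Each $E_n$ has finite boundary. A point outside $K$ has a neighbourhood meeting only finitely many $A_k$, and on that neighbourhood $E$ agrees with some $E_n$. Thus $\partial E\subset K\cup\bigcup_n\partial E_n$, which is null. Replace $E$ by its interior. This changes no integral and does not enlarge the boundary. ∎

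## 4. Proof of the Theorem

For a division $D$ of $W$, let $f_D$ be the step function equal to $g(I)/|I|$ on the interior of each $I\in D$, and to $0$ at the division points. Then
$$\int_Ef_D=\sum_{I\in D}g(I)\frac{|E\cap I|}{|I|},\qquad \|f_D\|_1=\sum_{I\in D}|g(I)|.$$

### Part (A)

The bound $|\int_Ef_D|\le\|f_D\|_1$ gives $1\Rightarrow2$, and $2\Rightarrow3$ is trivial.

Suppose 1 fails. Choose $D_n\in G$ with $\|D_n\|<1/n$ and $\|f_{D_n}\|_1\ge n^2$. Cut $W$ into $n$ equal intervals. One of them, $A_n$, satisfies $\int_{A_n}|f_{D_n}|\ge n$. Pass to a subsequence along which the midpoints of the $A_n$ converge, to $x$ say. The Lemma and Addendum, with $c=\infty$ and $K=\{x\}$, give an open set $E$ with null boundary for which $\int_Ef_{D_n}$ is unbounded. So 3 fails. ∎

### Part (B): necessity

Suppose the finite limit $\varphi(E)=\lim_D\int_Ef_D$ exists for every measurable $E$. Any division $P$ of an interval $J$ extends to a division $D$ of $W$ with the same norm, and then $\sum_{I\in P}g(I)=\int_Jf_D$. Hence $N(J)$ exists and equals $\varphi(J)$.

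Suppose $N$ is not absolutely continuous. Since $\varphi$ is additive over non-overlapping intervals, there are $\varepsilon>0$ and finite unions of intervals $A_n$ with $|A_n|\to0$ and $|\varphi(A_n)|>\varepsilon$. Choose $D_n$ with $\|D_n\|<1/n$ and $|\int_{A_n}f_{D_n}|>\varepsilon$. The Lemma, with $c\ge\varepsilon$, gives a set $E$ for which $\int_Ef_{D_n}$ has no finite limit. This is a contradiction. ∎

### Part (B): sufficiency and the value

Suppose $N$ exists and is absolutely continuous. By definition $N(J)$ depends only on $\overline J$, and joining divisions of adjacent intervals shows that $N$ is additive. So there is $h\in L^1(W)$ with $N(J)=\int_Jh$ for every $J$. It suffices to show that $f_D\to h$ in $L^1$.

Given $\varepsilon>0$, choose $\delta>0$ such that $|\sum_{I\in D}g(I)-N(W)|\le\varepsilon$ whenever $\|D\|<\delta$. Fix such a $D$ and a subfamily $P\subset D$. Keep the intervals of $P$ and subdivide the others with norm tending to $0$. In the limit, additivity of $N$ gives
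$$\Big|\sum_{I\in P}\big(g(I)-N(I)\big)\Big|\le\varepsilon .$$
Taking the positive and the negative terms separately, we obtain Saks's lemma:
$$\sum_{I\in D}|g(I)-N(I)|\le2\varepsilon\qquad(\|D\|<\delta).$$

For $u\in L^1(W)$, let $M_Du$ be the step function obtained by averaging $u$ over each interval of $D$. The operators $M_D$ are linear contractions of $L^1$. For continuous $u$, uniform continuity gives $\|M_Du-u\|_1\to0$, and by density the same holds for every $u\in L^1$. Therefore
$$\|f_D-h\|_1\le\sum_{I\in D}|g(I)-N(I)|+\|M_Dh-h\|_1\longrightarrow0 .$$
Thus $\int_Ef_D\to\int_Eh$, uniformly in $E$. ∎

This completes the proof of Henstock's theorem.

## 5. A strengthening of (B)

This section is not needed for the Theorem.

**Proposition.** *Let $G$ consist of all divisions of $W$. If the density integral exists on every open set with null boundary, then it exists on every measurable set.*

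Schachermayer [14, Propositions 3.2 and 3.3] showed that the algebra of sets with null boundary satisfies Nikodym's boundedness theorem, which anticipates condition 3 of (A). He also showed that it lacks the Grothendieck property, and hence the Vitali–Hahn–Saks property. So the Proposition is not an instance of a Vitali–Hahn–Saks theorem for that algebra.

**Proof.** Testing on open intervals shows, as in Section 4, that $N(J)=\lim_D\int_Jf_D$ exists for every interval $J$. For finitely many non-overlapping intervals $J_i$ contained in a measurable set $B\subset W$, it follows that
$$\sum_i|N(J_i)|\le\liminf_D\int_B|f_D|.\tag{$*$}$$
By (A) and $(*)$ with $B=W$, the function $F(x)=N([a,x])$, with $F(a)=0$, has bounded variation.

Let $V(x)$ be the variation of $F$ on $[a,x]$, extended by $V(a)$ to the left of $W$ and by $V(b)$ to the right. Its Lebesgue–Stieltjes measure $\nu$ is finite, is carried by $W$, and satisfies
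$$\nu((x,y))\le V(y)-V(x)\le\nu([x,y])\qquad(x<y).$$

By (B), it suffices to show that $N$ is absolutely continuous. Suppose it is not. Since $|N(J)|\le\nu(\overline J)$, the measure $\nu$ is not absolutely continuous either. By inner regularity there is a compact null set $K\subset W$ with $\nu(K)>0$.

The open $1/n$-neighbourhood $U_n$ of $K$ in $\mathbb R$ is a finite union of disjoint open intervals. Put $A_n=U_n\cap W$, so that $|A_n|\to|K|=0$. The increments of $V$ over the components of $U_n$ sum to at least $\nu(K)$. Hence $\overline{A_n}$ contains finitely many non-overlapping intervals $J_i$ with $\sum_i|N(J_i)|>\nu(K)/2$.

By $(*)$ there is a division $D_n$ with $\|D_n\|<1/n$ and $\int_{A_n}|f_{D_n}|>\nu(K)/2$. The Lemma and Addendum now give an open set with null boundary on which the density integral does not exist, a contradiction. ∎

**Remark.** The factor $\frac12$ in the Lemma is best possible. On $[0,1]$ take $A_n=[0,1/n]$ and $f_n=n\mathbf 1_{A_n}$. Then $c=1$, and every $\int_Ef_n$ lies within $\frac12$ of $t=\frac12$.
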